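# A short proof of Taubes' existence theorem for punctured spheres in ℝ×(S¹×S²)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taubes gave a combinatorial criterion for the existence of a pseudoholomorphic punctured sphere in $\mathbb R\times(S^1\times S^2)$ with prescribed ends. We prove it using the maximum principle and one degree argument, which starts from an explicit harmonic function. We also correct the published statement in two degenerate cases.

## 1. Introduction

### 1.1 The theorem

Let $\mathbb R\times(S^1\times S^2)$ have coordinates $(s,t,\theta,\varphi)$, and put
$$\alpha=-(1-3\cos^2\theta)\,dt-\sqrt6\cos\theta\sin^2\theta\,d\varphi,\qquad \omega=d(e^{-\sqrt6s}\alpha).$$
Let $J$ be the almost complex structure of [T2], for which $\omega(\cdot,J\cdot)$ is conformal to the product metric. Off the *polar cylinders* $\theta\in\{0,\pi\}$, set
$$x=(t,\varphi),\qquad y=\log\tan(\theta/2),\qquad k=\cos\theta=-\tanh y .$$
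Then $J\partial_s=R(y)$ and $J\partial_y=W(y)$, where in the basis $\partial_t,\partial_\varphi$
$$R=\frac{(1-3k^2,\ \sqrt6\,k)}{\sqrt{1+3k^4}},\qquad W=\frac{(-\sqrt6\,k(1-k^2),\ 1-3k^2)}{\sqrt{1+3k^4}} .$$
The vector $R$ spans the Reeb direction. Writing $a\wedge b=\det(a,b)$, we have
$$R\wedge W=1,\qquad R'\wedge R>0,\qquad R(\mp\infty)=(-1,\pm\sqrt{3/2}),\qquad W(\pm\infty)=(0,-1).$$

An *asymptotic data set* $\hat A$ consists of two integers $\mathfrak c_\pm\ge0$ and a finite list of labels $(\delta,\varepsilon,P)$, subject to the constraints (1.14)–(1.17) of [T2]. The integers $\mathfrak c_+$ and $\mathfrak c_-$ prescribe the intersection numbers with the cylinders $\theta=0$ and $\theta=\pi$.

A label describes an end on which $s\to\varepsilon\infty$ and whose slices, oriented by $-\alpha$, have class $P=(p,p')\in\mathbb Z^2\setminus0$ in the $x$-torus. If $\delta=0$, then $y$ tends to the level at which $R$ is a positive multiple of $P$. If $\delta=\pm1$, then $y\to\mp\infty$ and $p<0$.

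Let $\mathcal M_{\hat A}$ be the set of irreducible genus zero pseudoholomorphic subvarieties with these data. Let $\mathcal M^*_{\hat A}$ be the larger set in which multiple covers are allowed, as in [T3, §1.C].

We rewrite $\hat A$ as a list of **charges** $(y_j,\rho_j)\in[-\infty,\infty]\times\mathbb R^2$:

- each label gives a charge with $\rho_j=-\varepsilon P$, where $y_j$ is its limit of $y$;
- we add $\mathfrak c_+$ copies of $(-\infty,(0,-1))$ and $\mathfrak c_-$ copies of $(+\infty,(0,1))$.

Let $y_-$ and $y_+$ be the least and greatest levels $y_j$. As in [T2] we assume $y_-<y_+$; the other case consists of $\mathbb R$-invariant cylinders. Charges at $y_-$ are *bottom* charges, those at $y_+$ are *top* charges, and the rest are *interior*. Taubes' constraints give:

- **(A1)** $\rho_j\ne0$ and $\sum\rho_j=0$.
- **(A2)** If $y_j$ is finite, then $\rho_j=m_jR(y_j)$ with $m_j\in\mathbb R$.
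- **(A3)** For a bottom charge, $R(y)\wedge\rho_j>0$ for all $y>y_-$ near $y_-$. For a top charge, $R(y)\wedge\rho_j<0$ for all $y<y_+$ near $y_+$.

Indeed, (A1) is his (1.15). At an infinite level, (A3) follows from (1.14), which gives the strict inequality even at $y=\pm\infty$. At a finite extreme level, (1.17) gives $\varepsilon=-$, so $m_j>0$, and (A3) follows from $R'\wedge R>0$.

For $y_-<y<y_+$ define
$$Q(y)=\sum_{y_j<y}\rho_j,\qquad F(y)=R(y)\wedge Q(y).$$
By (A2), $F$ is continuous. Consider two conditions.

- **(P)** $F>0$ on $(y_-,y_+)$.
- **(S)** Either the $\rho_j$ span $\mathbb R^2$, or there are exactly two charges and their vectors are primitive.

**Theorem 1.** *Let $\hat A$ be an asymptotic data set.*

*(a) $\mathcal M^*_{\hat A}\neq\emptyset$ if and only if (P) holds.*

*(b) $\mathcal M_{\hat A}\ne\emptyset$ if and only if (P) and (S) hold.*

This is Taubes' existence theorem [T2, Theorem 1.3], which says that $\mathcal M_{\hat A}\ne\emptyset$ exactly when $\hat A$ has a *positive line graph*. We check in §2 that this condition is (P). There are two differences from the printed statement, and both are necessary.

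1. The last clause of [T2, (1.18)] is printed only for edges with no vertex at $0$ or $\pi$. It must be imposed on all edges. For example, take the labels $(1,-,(-1,-2))$ and $(-1,+,(-1,-2))$, with $\mathfrak c_\pm=0$. They satisfy the printed conditions, but $F(0)=-2$.

2. Condition (S) replaces the weaker [T2, (1.16)], and it matters only when all the $\rho_j$ are parallel. For example, take $(0,-,(0,1))$ twice and $(0,-,(0,-2))$ once, with $\mathfrak c_\pm=0$. These data have a positive line graph, but only multiple covers realize them.

### 1.2 Previous work and what is new

Taubes treated discs, cylinders and certain three-holed spheres in [T1]. The general proof occupies §§3–5 of the 144-page paper [T2] and rests on the Fredholm theory of its §2. It has four stages:

- convert the line graph into a tree;
- build an immersed surface and arrange that all its double points are positive;
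- make this surface holomorphic for another almost complex structure;
- deform that structure to $J$, excluding degenerations case by case.

I know of no other proof of the general criterion. The sequel [T3] quotes it. Hutchings–Sullivan [HS] and Choi [Ch] treat the curves counted by embedded contact homology for toric contact forms. Taubes credits Hutchings with observations that suggested the criterion. The positivity argument for its necessity is known; see [T2, HS, Ch].

What is new here is the existence proof. The torus symmetry reduces the Cauchy–Riemann equation to
$$d\big(M(y)*du\big)=0,\qquad u=(s,y),\tag{1}$$
where $M=(R\,|\,W)$ has columns $R$ and $W$. Here $*da=db$ and $*db=-da$ in a holomorphic coordinate $a+ib$. The *residue* of a solution at a puncture is $\frac1{2\pi}\oint M(y)*du$, taken counterclockwise. A solution on $\hat{\mathbb C}\setminus\{z_j\}$ **realizes** a list of charges if, at each $z_j$, its residue is $\rho_j$ and $y\to y_j$.

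We prove the following more general result. It needs no contact condition and no integrality.

**Theorem 2.** *Let $M=(R\,|\,W):\mathbb R\to SL_2(\mathbb R)$ be smooth, with $M'$ bounded and integrable. Let a finite list of charges with $y_-<y_+$ satisfy (A1)–(A3) and (P). Then there is $L>0$ with the following property.*

*Place the bottom charges at any distinct points with $|z|<e^{-L-1}$, and the top charges at any distinct points of $\mathbb C$ with $|z|>e^{L+1}$. Assign to the interior charges distinct open rays from $0$, none containing $1$. Then the interior charges can be placed on their rays so that some solution of (1) realizes the list. This solution satisfies the energy bound (4) below.*

The main idea is to make $M$ constant near each level $y_j$. Then $u$ is harmonic with a logarithmic pole near each puncture, and the problem becomes an elliptic problem on the closed sphere. We deform $M$ to a constant while preserving (P). The same estimates (§3) give compactness along this deformation and allow us to remove the flattening (§4). A choice of positions for the punctures then excludes multiple covers (§5).

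The proof uses no gluing, weighted Fredholm theory, automatic transversality or compactness theorem for holomorphic curves. It uses no result of [T2]. We do not address the smoothness of $\mathcal M_{\hat A}$ [T2, Theorem 1.2], which is an automatic transversality statement (compare [W]), or the realization of prescribed trees in the auxiliary [T2, Theorem 3.1].

The energy bound and rescaling argument follow Hofer [H]. In a different problem, Sukhov and Tumanov [ST] also replace moduli theory by a planar elliptic system.

### 1.3 Quoted results

We use standard linear elliptic theory [GT] and the following two inputs.

**Degree mod 2** (Smale [Sm]). Let $B,B'$ be Banach spaces and let $\Omega\subset[0,\lambda_1]\times B$ be open. Let $\Phi:\Omega\to B'$ be $C^2$, with each $\Phi(\lambda,\cdot)$ Fredholm of index $0$, and suppose $\Phi^{-1}(0)$ is compact. If $\Phi(0,\cdot)$ has exactly one zero and this zero is nondegenerate, then $\Phi(\lambda_1,\cdot)$ has a zero. (Fredholm maps are locally proper, so the usual cobordism argument applies near $\Phi^{-1}(0)$.)

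**Basic facts about $J$-curves** ([MS, Chapter 2 and Appendices B, E], [T1, §2]). These underlie the definition of $\mathcal M_{\hat A}$.

- A $J$-holomorphic map of class $W^{1,p_1}$ with $p_1>2$ is smooth.
- A nonconstant proper $J$-holomorphic map of a connected surface with $\int|d\alpha|<\infty$ has an irreducible subvariety as its image. It factors through the model curve (normalization) of that image.
- Such a subvariety has finitely many ends. Each is a cylinder on which $s$ has no critical points and whose slices converge to a closed Reeb orbit.
- If the subvariety is not a polar cylinder, it meets the polar cylinders in finitely many points, with positive multiplicities.

## 2. The flux and the necessity of (P)

A map $(u,x)$ avoiding the polar cylinders is $J$-holomorphic exactly when
$$dx=\xi:=M(y)*du .$$
Thus $u$ solves (1). Conversely, a solution of (1) on a punctured sphere with residues in $\mathbb Z^2$ determines $x$ by integration.

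Take a curve in $\mathcal M^*_{\hat A}$ and puncture it also where it meets the polar cylinders. On the curve, $-\alpha=\sqrt{1+3k^4}\,*ds$. So the slices of an end run counterclockwise about the puncture exactly when $\varepsilon=-$, and the residue is $-\varepsilon P$.

At $y=\mp\infty$, the function $e^{\pm(y-i\varphi)}$ is a positively oriented normal coordinate to the polar cylinder. An intersection of multiplicity $\mu$ therefore has residue $(0,\mp\mu)$. Hence the curve realizes the charges of $\hat A$, except that such an intersection merges $\mu$ charges into one. This does not change $Q$.

For any $M$ as in Theorem 2, put $A=M^{-1}M'$. Equation (1) reads
$$\Delta s+A_{11}\nabla y\cdot\nabla s+A_{12}|\nabla y|^2=0,\qquad 
\Delta y+(A_{21}\nabla s+A_{22}\nabla y)\cdot\nabla y=0.\tag2$$
So $y$ satisfies the strong maximum principle and Hopf's boundary lemma.

Since $R\wedge W=1$, we have $*dy=R(y)\wedge\xi$. Suppose $u$ realizes a list of charges, and let $c\in(y_-,y_+)\setminus\{y_j\}$ be a regular value of $y$. Stokes' theorem on $\{y\le c\}$ gives the **flux formula**
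$$\int_{y=c}|\nabla y|=R(c)\wedge\int_{y=c}\xi=2\pi F(c).\tag3$$

**Necessity of (P).** Let $c\in(y_-,y_+)$ be arbitrary. The set $\{y<c\}$ is a nonempty proper open subset of a connected surface. So it contains a coordinate disc whose boundary touches $\{y=c\}$. By Hopf's lemma, $\nabla y\ne0$ at the point of contact. The left side of (3) is therefore bounded below by a positive constant for all regular values near $c$. Sard's theorem and the continuity of $F$ give $F(c)>0$. ∎

**Comparison with line graphs.** Taubes' graph has a vertex at each level $y_j$. The first five rules of [T2, (1.18)] say that each edge is labelled by the value $(q,q')$ of $Q$ on it. The last rule, imposed on all edges, says:

(i) $F>0$ at each interior vertex;

(ii) if $q'<0$ and $k>0$ at one vertex of the edge, then $k>0$ at both.

Assume (i). Together with (A3), it shows that $F>0$ just inside both ends of every edge. On an edge, $F$ has the sign of the polynomial $q'(1-3k^2)-\sqrt6\,qk$.

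If $q'\ge0$, this polynomial is concave, so it is positive along the edge. If $q'<0$, it is convex and negative at $k=0$. It is then positive along the edge exactly when the edge does not cross $k=0$. Thus (i) and (ii) together are equivalent to (P).

## 3. Estimates

We use the following energy bound:
$$\int\psi(y)|\nabla y|^2+\int\psi(s)|\nabla s|^2\le E\int_{\mathbb R}\psi\qquad\text{for all continuous }\psi\ge0.\tag4$$

Suppose (4) holds on a disc $D_{r_1}$, and $y$ obeys the maximum and minimum principles there. Then for $r<r_1$,
$$\big(\operatorname{osc}_{D_r}\arctan y\big)^2\le\frac{\pi^2E}{\log(r_1/r)}.\tag5$$
This is the Courant–Lebesgue argument. For $r<r'<r_1$, the left side is at most $2\pi r'\oint_{\partial D_{r'}}|\nabla\arctan y|^2$. Divide by $r'$, integrate in $r'$, and apply (4) with $\psi(y)=(1+y^2)^{-2}$.

**Lemma 3.** *If $u$ solves (1) on $D_r$ and satisfies (4), then $|\nabla u(0)|\le C/r$. The constant depends only on $E$ and $\sup|A|$.*

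*Proof.* We may take $r=1$. Suppose $|\nabla u_\nu(0)|\to\infty$ for a sequence of solutions with common bounds. Choose $w_\nu$ maximizing $(\frac12-|w|)|\nabla u_\nu(w)|$, and rescale about $w_\nu$. We obtain solutions on discs exhausting $\mathbb C$, with $|\nabla u_\nu|\le2$ and $|\nabla u_\nu(0)|=1$. The hypotheses are invariant under translating $(s,y)$ and $M$, so we may assume $u_\nu(0)=0$.

By (2), $|\Delta u_\nu|\le C|\nabla y_\nu|$. So a subsequence converges in $C^1_{\rm loc}(\mathbb C)$, and the limit satisfies (4). By (5), the limit $y$ is constant. The limit $s$ is then harmonic with bounded gradient and $|\nabla s(0)|=1$. Hence it is a nonconstant linear function, which contradicts (4). ∎

### Flat solutions

Call $M$, together with a list of charges satisfying (A1)–(A3) and (P), **flat** if $y_\pm=\pm\infty$ and $M$ is constant near each level $y_j$, including $\pm\infty$.

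Fix $b_-<0<b_+$ such that the interior levels lie in $(b_-,b_+)$ and the inequalities in (A3) hold on $(-\infty,b_-]$ and $[b_+,\infty)$. Let $K$ bound the number of charges and the quantities
$$\sup|M|,\quad\sup|M'|,\quad\int|M'|,\quad\sum|\rho_j|,\quad|b_\pm|,\quad\max_{[b_-,b_+]}1/F .$$
For the rest of this section, $C$ denotes constants depending only on $K$.

Put $a_j=M(y_j)^{-1}\rho_j$. Its second component is $R(y_j)\wedge\rho_j$. A **flat solution** is a solution realizing flat data such that $u-a_j\log|z-z_j|$ extends harmonically over each $z_j$.

At an interior point $a_j=(m_j,0)$, so $y$ is harmonic across it. This gives:

**(MP)** On a closed disc in $\hat{\mathbb C}$ containing no top point, $y$ is at most its maximum on the boundary. On one containing no bottom point, $y$ is at least its minimum on the boundary.

**Lemma 4.** *Flat solutions satisfy (4) with $E=C$.*

*Proof.* By (3) and the coarea formula,
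$$\int\psi(y)|\nabla y|^2=2\pi\int_{\mathbb R}\psi F\le C\int_{\mathbb R}\psi.\tag6$$
Put $N(y)=\exp\int_0^yA_{11}$, so that $C^{-1}\le N\le C$. By (2),
$$\operatorname{div}(N\nabla s)=-NA_{12}|\nabla y|^2 .$$
By (6), the right side has $L^1$ norm at most $C$.

Multiply by $\int_{-\infty}^s\psi$ and integrate by parts outside small discs about the $z_j$. As the discs shrink, each boundary term is bounded in the limit by $C|a_j|\int\psi$. Hence $\int N\psi(s)|\nabla s|^2\le C\int\psi$. ∎

**Proposition 5.** *There is $L_0=L_0(K)$ with the following property. Let $L\ge L_0$, and fix the top and bottom points as in Theorem 2. Then every flat solution with $y(1)=0$ satisfies the following.*

*(a) $y>b_+$ on $|z|\ge e^L$, and $y<b_-$ on $|z|\le e^{-L}$. In particular, the interior points satisfy $e^{-L}<|z_j|<e^L$.*

*(b) Let $z_j$ be a top point, let $b>b_+$, and suppose $|R\wedge\rho_j|\ge\beta>0$ on $[b_+,b]$. Then $y>b$ on a disc about $z_j$ whose radius depends only on $K,L,b,\beta$ and the fixed points. The symmetric statement holds at bottom points.*

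*(c) At each interior point, $y$ has a modulus of continuity depending only on $K$ and $L$.*

*Proof.* Consider concentric circles $\Gamma_\tau=\{|z-w|=e^\tau\}$. Call $\Gamma_\tau$ *clear* if no $z_j$ satisfies $\big|\log|z_j-w|-\tau\big|<1$. On a clear circle, Lemmas 3 and 4 give $\oint|\nabla u|\le C$. Put
$$\ell(\tau)=\oint_{\Gamma_\tau}|\nabla y|\ \ge\ \operatorname{osc}_{\Gamma_\tau}y .$$

Let $\rho$ be the total residue inside a clear circle, and let $c$ be a value of $y$ on it. Then
$$2\pi R(c)\wedge\rho=\oint*dy+\oint\big(R(c)-R(y)\big)\wedge\xi,$$
and therefore
$$|R(c)\wedge\rho|\le C\ell(\tau).\tag7$$

For an interval $I$, let $Z_I$ be the set of $\tau$ such that $\Gamma_\tau$ is clear and meets $y^{-1}(I)$. On these circles $y$ stays within $C$ of $I$. Cauchy–Schwarz and (6) give
$$\int_{Z_I}\ell(\tau)^2\,d\tau\le C(|I|+1).\tag8$$

(a) Take $w=0$, $I=[b_-,b_+]$ and $\tau\in Z_I\cap(0,L)$. Let $c\in I$ be a value of $y$ on $\Gamma_\tau$. This circle separates the bottom points from the top points. So $\rho-Q(c)$ is a signed sum of interior residues: those inside the circle with $y_j\ge c$, and those outside it with $y_j<c$.

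By (MP), each of these has $|y_j-c|\le\ell(\tau)$. By (A2), each therefore has $|R(c)\wedge\rho_j|\le C\ell(\tau)$. With (7) we obtain
$$1/K\le F(c)\le C\ell(\tau).$$
By (8), the set $Z_I\cap(0,L)$ has measure at most $C$. The circles that are not clear account for measure at most $2K$.

Thus, if $L_0$ is large, some $\Gamma_\tau$ with $0<\tau<L$ misses $y^{-1}(I)$. It surrounds the point $1$, where $y=0$. So (MP) forces $y>b_+$ on this circle, and then everywhere outside it. The other assertion is symmetric.

(b) Take $w=z_j$. By (a), all circles below some fixed radius are clear, enclose the residue $\rho_j$, and carry $y>b_+$. By (7) and (8), those that meet $\{y\le b\}$ account for $\tau$-measure at most $C(b-b_++1)/\beta^2$. So $y>b$ on a circle whose radius is bounded below, and by (MP) also inside it.

(c) By (a), the disc of radius $e^{-L}/2$ about an interior point contains no top or bottom point. Apply (5). ∎

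## 4. Proof of Theorem 2

Translate $y$ so that $0\in(y_-,y_+)$ and $0$ is not one of the $y_j$. Choose $y_-<b_-<0<b_+<y_+$ such that the interior levels lie in $(b_-,b_+)$ and the inequalities in (A3) hold on $(y_-,b_-]$ and $[b_+,y_+)$. Let $n_+$, $n_-$ and $n$ be the numbers of top, bottom and interior charges.

### Step 1. Flatten the data and deform them to a constant

A *flattening* is a smooth map $g:\mathbb R\to(y_-,y_+)$ such that:

- $0\le g'\le2$, and $g'$ has compact support;
- $g$ fixes $0$, $b_\pm$ and each interior level;
- for some $\eta>0$, $g'$ vanishes within distance $\eta$ of $0$ and of each interior level.

Fix one. Choose a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-\eta]$ and to $0$ on $[0,\infty)$. Put
$$g_\lambda(y)=\int_0^yg'(r)\,\chi(|r|-\lambda)\,dr,\qquad M^\lambda=M\circ g_\lambda,\qquad R^\lambda=R\circ g_\lambda .$$
Then $g_0=0$. For $\lambda\ge\lambda_0:=\max|b_\pm|+\eta$, we have $g_\lambda=g$ on $[b_-,b_+]$. Choose $\lambda_1>\lambda_0$ with $g_{\lambda_1}=g$.

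Give the interior charges the values $(y_j,\,m_jR^\lambda(y_j))$. Let $Q^\lambda$ be the step function on $\mathbb R$ with these jumps and with $Q^\lambda(0)=Q(0)$. We claim that
$$R^\lambda\wedge Q^\lambda=F\circ g_\lambda>0.\tag9$$

By symmetry it suffices to consider $y\ge0$. Put $c=g_\lambda(y)$, and let $y_j>0$ be an interior level. If $\lambda\ge y_j$, then $g_\lambda(y_j)=y_j$, because $g'=0$ on $[y_j-\eta,y_j]$. If $\lambda\le y_j$, then $g_\lambda$ is constant on $[y_j,\infty)$, with value at most $y_j$.

In either case $g_\lambda(y_j)=\min(y_j,c)$ when $y_j<y$, and $y_j\ge c$ when $y_j\ge y$. So $Q^\lambda(y)-Q(c)$ is a multiple of $R(c)$, which proves (9).

Choose a smooth $\kappa:[0,\lambda_1]\to[0,1]$ with $\kappa=0$ on $[0,\lambda_0]$ and $\kappa(\lambda_1)=1$. Move the top and bottom charges to the levels $\pm\infty$, and give them the vectors
$$\rho_j^\lambda=\kappa(\lambda)\,\rho_j\mp\big(1-\kappa(\lambda)\big)\,Q^\lambda(\pm\infty)/n_\pm ,$$
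with the upper signs for top charges.

When $\kappa>0$, the interior charges are the original ones. It follows, for every $\lambda$, that the top vectors sum to $-Q^\lambda(+\infty)$ and the bottom vectors sum to $Q^\lambda(-\infty)$. Thus all the vectors sum to zero, and their step function is $Q^\lambda$.

For a top charge and $y\ge b_+$, (9) gives
$$R^\lambda(y)\wedge\rho^\lambda_j=\kappa\,R(g_\lambda(y))\wedge\rho_j-(1-\kappa)F(g_\lambda(y))/n_+<0,$$
since $g_\lambda(y)\in[b_+,y_+)$ whenever $\kappa>0$. Bottom charges are symmetric.

So we have flat data for every $\lambda$, and at $\lambda_1$ the vectors are the original $\rho_j$. Each $g_\lambda$ is monotone and $2$-Lipschitz, and maps $[b_-,b_+]$ into itself. Hence **one constant $K$ works for all $g$ and all $\lambda$.**

Fix $L\ge L_0(K)$ with $(L/3-1)F(0)>\max|b_\pm|$. Fix the top points, bottom points and rays as in the theorem.

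### Step 2. Solve the flat problem

Let $G(z,w)$ be the logarithm of the chordal distance on $\hat{\mathbb C}$. Near $w$ it differs smoothly from $\log|z-w|$. Away from $w$, the form $d*dG(\cdot,w)$ is a fixed multiple of the round area form.

Parametrize the interior points on their rays by $\tau_j=\log|z_j|$. Put $a_j^\lambda=M^\lambda(y_j)^{-1}\rho_j^\lambda$, using the levels and vectors of the flat data. Consider
$$u=v+\sum_ja_j^\lambda\,G(\cdot,z_j),\qquad v\in C^{2,1/2}(\hat{\mathbb C},\mathbb R^2).$$
The component $y$ has no pole at the interior points. Let $\Omega$ be the set of $(\lambda,v,\tau)$ with $|\tau_j|<L$ and $|y(z_j)-y_j|<\eta$ for all interior $j$. On $\Omega$ define
$$\Phi(\lambda,v,\tau)=\Big(d\big(M^\lambda(y)*du\big),\ \ u(1),\ \ \big(y(z_j)-y_j\big)_{j\text{ interior}}\Big).$$

Near every $z_j$, the matrix $M^\lambda(y)$ is independent of $z$, locally uniformly on $\Omega$. So the first component of $\Phi$ extends to a $C^{1/2}$ two-form on the closed sphere. Its integral is $-2\pi\sum\rho_j^\lambda=0$.

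Thus $\Phi$ maps into $C^{1/2}_0\times\mathbb R^2\times\mathbb R^n$, where $C_0^{1/2}$ denotes the $\mathbb R^2$-valued Hölder two-forms of integral zero. The first two components are smooth and the evaluation maps are $C^2$, so $\Phi$ is $C^2$. Its zeros are flat solutions with $u(1)=0$. We check the three hypotheses of the degree theorem.

*Index.* The $v$-derivative of the first component is $M^\lambda(y)\,d*d$ plus a compact operator. It has index $0$ as a map to $C^{1/2}$, and hence index $2$ as a map to $C_0^{1/2}$. We add $n$ variables and $n+2$ equations, so $\Phi(\lambda,\cdot)$ has index $0$.

*Compactness.* Apply Proposition 5, with $b$ beyond the support of $g'$. The constant $\beta$ can be chosen independently of $\lambda\in[0,\lambda_1]$. We obtain $r>0$ such that, for every zero of $\Phi$, the discs $D_r(z_j)$ are disjoint and $M^\lambda(y)$ is constant on each. There $u-a_j^\lambda\log|z-z_j|$ is harmonic.

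Outside the discs $D_{r/2}(z_j)$, Lemmas 3 and 4, the condition $u(1)=0$ and elliptic estimates for (2) bound $u$ and all its derivatives. Harmonicity extends these bounds to the regular parts inside the discs. So $v$ is bounded in $C^3$, and every sequence of zeros has a convergent subsequence. The limit is a flat solution, and it lies in $\Omega$ by Proposition 5(a).

*The case $\lambda=0$.* Here $M^0$ is constant and $\sum a_j^0=0$. The first component of $\Phi$ is $M(0)\,d*dv$, which vanishes exactly when $v$ is constant. By (9) we then have
$$y=F(0)\Big(\frac1{n_-}\sum_{\rm bottom}\log|z-z_j|-\frac1{n_+}\sum_{\rm top}\log|z-z_j|\Big)+\text{const}.$$
The constant is fixed by $y(1)=0$, and $y$ does not depend on the interior points. On the unit circle, $|y|\le F(0)$.

On $e^{-L}\le|z|\le e^L$, the derivative of $\log|z-z_j|$ with respect to $\log|z|$ is $\operatorname{Re}\frac z{z-z_j}$. This exceeds $2/3$ for bottom points and is less than $1/3$ for top points. So along each ray $y$ increases with derivative greater than $F(0)/3$.

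By the choice of $L$, each equation $y(z_j)=y_j$ has exactly one solution $\tau_j\in(-L,L)$, and this solution is transverse. Finally, $s(1)=0$ fixes the remaining constant. Hence $\Phi(0,\cdot)$ has exactly one zero, and it is nondegenerate.

By the degree theorem, $\Phi(\lambda_1,\cdot)$ has a zero. This is a flat solution for $M\circ g$ with residues $\rho_j$.

### Step 3. Remove the flattening

Choose flattenings $g^\nu$ converging locally uniformly to the nearest-point projection $g^\infty$ of $\mathbb R$ onto $[y_-,y_+]$. Let $u_\nu$ be the solutions from Step 2. After passing to a subsequence, the interior points converge to points of their rays with $e^{-L}\le|z_j|\le e^L$. All the limit points are distinct.

By Lemmas 3 and 4 and equation (2), a further subsequence converges in $C^1_{\rm loc}$ away from these points. The limit $u$ is a weak solution of (1) for $M\circ g^\infty$. It has residues $\rho_j$, and it satisfies (4) and $u(1)=0$.

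Suppose $y_+$ is finite. By (A1) and (A2), $F(y)\to0$ as $y\uparrow y_+$. For $\psi$ compactly supported in $(y_+,\infty)$, equations (6) and (9) give
$$\int\psi(y_\nu)|\nabla y_\nu|^2=2\pi\int\psi\cdot(F\circ g^\nu)\longrightarrow0 .$$
So $\nabla y=0$ on $\{y>y_+\}$. This set is empty, because the domain is connected and $y(1)=0$. Likewise $y\ge y_-$. Thus $g^\infty(y)=y$, so $u$ solves (1) for $M$ itself, and it is smooth by elliptic regularity.

Proposition 5(c) gives $y\to y_j$ at the interior points. For each $b\in(b_+,y_+)$, the sets $g^\nu([b_+,b])$ lie in a fixed compact subset of $[b_+,y_+)$. So Proposition 5(b) applies uniformly in $\nu$, and $y\to y_+$ at the top points. The bottom points are symmetric. ∎

## 5. Proof of Theorem 1

We return to Taubes' matrix $M$, which satisfies $|M'(y)|\le Ce^{-2|y|}$. The necessity of (P) was proved in §2.

**Lemma 6.** *Let $u$ solve (1) on a punctured disc about $0$, with residue $\rho$. Suppose that (4) holds and that $y\to y_*\in[-\infty,\infty]$ at $0$. Put $a=(a_1,a_2)=M(y_*)^{-1}\rho$.*

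*(i) $|z|\,\big|\nabla(u-a\log|z|)\big|\to0$ as $z\to0$.*

*(ii) If $y_*=\pm\infty$ and $a_2\neq0$, then $u-a\log|z|$ and $x-\rho\arg z$ extend over $0$ in $W^{1,p_1}$ for some $p_1>2$.*

*Proof.* (i) In the cylindrical coordinate $\log z$, the gradient of $u$ is bounded by Lemma 3. Consider translates of $u$ towards the puncture, with constants subtracted. By (2), they subconverge in $C^1_{\rm loc}$ to solutions on the full cylinder with the constant matrix $M(y_*)$.

Such a limit is harmonic with bounded gradient, so it is linear in $\log|z|$. The residue forces its slope to be $a$.

(ii) By (i), $|y|$ grows linearly in $\big|\log|z|\big|$. Hence $M'(y)$ and $M(y)-M(y_*)$ are $O(|z|^\gamma)$ for some $\gamma>0$. By (2), $\Delta u=O(|z|^{\gamma-2})$, which lies in $L^{p_0}$ for some $p_0>1$.

So $u-a\log|z|$ is the sum of a $W^{2,p_0}$ function and a harmonic function on the punctured disc. The harmonic part is $o(|\log|z||)$, so its singularity is removable. Sobolev embedding gives the first claim. The second follows from
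$$d(x-\rho\arg z)=\big(M(y)-M(y_*)\big)*du+M(y_*)*d\big(u-a\log|z|\big).\qquad∎$$

### Existence of a map

Assume (P). Apply Theorem 2 with the following choices:

- the top and bottom points are **positive real numbers, algebraically independent over $\mathbb Q$**;
- the rays lie in the **open upper half-plane**.

The residues are integral, so we obtain a $J$-holomorphic map $U=(u,x)$ on $\hat{\mathbb C}\setminus\{z_j\}$.

At a point coming from a label $(\delta,\varepsilon,P)$, the number $a_1$ of Lemma 6 is $m_j$ if $\delta=0$, and $\varepsilon p$ if $\delta=\pm1$. In both cases its sign is $-\varepsilon$. By Lemma 6(i), $s\to\varepsilon\infty$. So this puncture is an end with the prescribed label.

At each remaining point, $y_j=\mp\infty$, $\rho_j=(0,\mp1)$ and $a=(0,\pm1)$. By Lemma 6(ii), $s$ and $t$ extend in $W^{1,p_1}$. Moreover, the normal coordinate $e^{\pm(y-i\varphi)}$ equals $z-z_j$ times the exponential of a $W^{1,p_1}$ function. Hence $U$ extends smoothly over $z_j$, and meets the polar cylinder there with multiplicity one.

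The extended map is proper. Write $\alpha=\alpha_0(y)\cdot dx$. Since $\alpha_0'\cdot R=0$, we have $U^*d\alpha=(\alpha_0'\cdot W)\,dy\wedge*dy$, which is integrable by (4). Thus $U\in\mathcal M^*_{\hat A}$. This proves (a).

### If (S) holds, the map is not a multiple cover

Factor $U$ through the model curve of its image. The factoring map is proper and holomorphic, so it extends over the punctures to a rational map $f:\hat{\mathbb C}\to\hat{\mathbb C}$ of some degree $d$. We show that $d=1$.

Mark the ends and the polar intersection points of the model curve. Their full preimage under $f$ is $\{z_j\}$. Each $z_j$ has the same level as $f(z_j)$. Its residue is the residue at $f(z_j)$ multiplied by the local degree of $f$.

Put one bottom marked point at $0$ and one top marked point at $\infty$. After scaling,
$$f(z)=\prod(z-z_j)^{e_j},\qquad e_j\in\mathbb Z,$$
where the product runs over these two fibres. So $f$ is real, its zeros lie in $(0,1)$, and its poles lie in $(1,\infty)$. There are three cases.

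*There is no third marked point.* Then the two residues of the model curve are opposite, so all the $\rho_j$ are parallel. By (S), there are just two charges and their vectors are primitive. Each is $d$ times an integer vector, so $d=1$.

*There is a third marked point at the top or bottom level.* Suppose $d\ge2$. Then its fibre contains either two points with $f(z_i)=f(z_j)$, or one point with $f'(z_j)=0$. These points do not occur in the product above. So either relation contradicts algebraic independence.

*There is an interior marked point $w$.* We use the classical Hermite–Biehler argument. The fibre $f^{-1}(w)$ lies in the upper half-plane. Since $f$ is real, $w$ is not real, and
$$\frac{f-w}{f-\bar w}=\text{const}\cdot\prod_{i=1}^d\frac{z-\zeta_i}{z-\bar\zeta_i},\qquad\operatorname{Im}\zeta_i>0 .$$
The argument of the right side increases strictly along $\mathbb R$, by $2\pi d$ in total. So $f$ wraps the circle $\mathbb R\cup\{\infty\}$ monotonically $d$ times around itself, and its $d$ zeros and $d$ poles alternate. But the zeros lie in $(0,1)$ and the poles lie in $(1,\infty)$. Hence $d=1$.

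In every case, the image of $U$ belongs to $\mathcal M_{\hat A}$.

### Condition (S) is necessary

Take a subvariety in $\mathcal M_{\hat A}$, and suppose all the $\rho_j$ are multiples of one primitive vector $\rho$. Let $\Sigma$ be its model curve with the polar intersection points removed.

By (P), $R\wedge\rho\neq0$ on $(y_-,y_+)$. So there are no interior charges, and $y_-<y<y_+$ on $\Sigma$ by the strong maximum principle. The form $dx\wedge\rho$ has no periods, so $h=x\wedge\rho$ lifts to a real function on $\Sigma$. It satisfies
$$dh=(R\wedge\rho)*d\sigma,\qquad\text{where}\quad\sigma=s+\int^y\frac{W\wedge\rho}{R\wedge\rho}.\tag{10}$$

The function $h$ has a finite limit at every puncture:

- At a polar intersection point, $\rho=(0,\pm1)$, so $h=\pm t$ extends.
- At an end with $\delta=0$, the slices converge to a Reeb orbit, on which $x\wedge\rho$ is constant.
- At an end with $\delta=\pm1$, use Lemma 6(ii). The bound (4) holds on the end by the coarea formula. Indeed, the flux of $y$ is bounded by (3). The flux of $s$ is bounded by Stokes' theorem, since $-\alpha=\sqrt{1+3k^4}*ds$ and $\int|d\alpha|<\infty$.

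Suppose $h$ is not constant. Choose a regular value in its range that differs from these limits. The level set is a nonempty compact one-manifold. By (10), $d\sigma$ restricts to it without zeros, which is impossible. So $h$ and $\sigma$ are constant.

Thus $\Sigma$ maps properly into the cylinder
$$\{\sigma=\text{const},\quad x\wedge\rho=\text{const}\bmod2\pi,\quad y_-<y<y_+\}.$$
This cylinder is $J$-invariant, and its $y$-slices have class $\pm\rho$. The map from $\Sigma$ is holomorphic, proper and generically injective, so it is an isomorphism. Hence $\Sigma$ has exactly two punctures, with residues $\pm\rho$. This is (S), and Theorem 1 is proved. ∎
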